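\documentclass[10pt,letterpaper]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Electromagnetically induced transparency for a squeezed vacuum as bright as the control light}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a probe light and a control light, both quantized, in a medium of $N$ lossy $\Lambda$-type atoms that couple equally to the two fields. We prove that the medium delays the polarization of an arbitrary many-photon state by $N$ photon counts, up to an explicitly bounded error. For a squeezed vacuum in a narrow transparency window, the infidelity is asymptotically at most the number of photons lost in the linear beam splitter model, even if the squeezed vacuum is as bright as the control light. The same bound holds for other probe states, and its coefficient cannot be lowered for this class.
\end{abstract}

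\section{Introduction}
Electromagnetically induced transparency (EIT) allows a quantum state of light to be slowed, written onto an atomic ensemble and read out again \cite{DarkSP}. The squeezed vacuum is a demanding test of this process, because any loss appears as quadrature noise. Its passage through an EIT medium was first seen by Akamatsu {\it et al.} \cite{Akamatsu}. Arikawa {\it et al.} \cite{Arikawa} then resolved its noise spectrum behind a sub-MHz window by time-domain homodyne detection. They reproduced the spectrum by treating the medium as a beam splitter with a frequency-dependent transmittance. Storage and retrieval followed \cite{Honda,Appel}, as did more detailed studies of propagation \cite{Hetet,Figueroa}.

The beam splitter model comes from the linear theory of EIT \cite{DarkSP,Peng}. For optical depth $D$ and group delay $\tau$, the transmittance near the center of the window is $\exp(-\nu^2/\Delta^2)$, where $\nu$ is the angular detuning and $\Delta=\sqrt D/(2\tau)$. To lowest order, the number of photons lost is therefore
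\begin{equation}
\varepsilon=W/\Delta^2 ,
\label{eq:eps}
\end{equation}
where $W$ is the mean of the sum of $\nu^2$ over the probe photons. This theory takes the control light to be classical and undepleted, and the atoms to stay close to their initial state. It does not apply to a probe whose photon number is comparable to that of the control light.

Several theories go beyond these assumptions. Classical pulses of comparable strength propagate as adiabatons \cite{Grobe,Manka}, and Harris and Luo \cite{HarrisLuo} recognized that transparency is established by a number of control photons set by the number of atoms. Small quantum fluctuations around two such fields were analyzed in \cite{Barberis}. A quantized control light was treated in the adiabatic approximation in \cite{Kuang} and, for a cavity mode, in \cite{Nikoghosyan}. Mazets \cite{Mazets} derived an effective many-body Hamiltonian for slow light beyond the weak-probe limit, but left aside the case of two co-propagating quantized fields. In a separate line of work, a strongly coupled $\Lambda$ atom was shown to exchange its state with that of a single photon \cite{Koshino,Bechler}, and chains of partial exchanges were proposed as a passive memory for flying qubits \cite{Ping}. To our knowledge, none of these works bounds the error of slow light for a general many-photon state.

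In this paper, we prove such a bound. We quantize both fields, keep the excited state and its spontaneous emission, and make no linearization or mean-field approximation. The medium turns out to act as a shift register, which hands the polarization of each photon to the photon that arrives $N$ counts later. Theorem 1 bounds the error of this description for any state. Theorem 2 shows that the fidelity $F$ for a squeezed vacuum obeys $1-F\le\varepsilon+o(1)$ in a narrow window, up to photon numbers of the order of that of the control light. The loss of the linear model thus bounds the error of the whole many-photon state, far outside the range in which that model can be derived.

\section{Theory}
The medium consists of $N$ atoms with ground states $|0\rangle$, $|1\rangle$ and an excited state $|e\rangle$. The probe field $\hat a(t)$ and the control field $\hat b(t)$ travel in the same direction in one transverse mode, $t$ being the retarded time. They are resonant with $0\leftrightarrow e$ and $1\leftrightarrow e$, respectively. The population of $|e\rangle$ decays at the rate $2\gamma$. A fraction $\beta/2$ of the decay goes into each field, and the fraction $q=1-\beta>0$ is lost from the beam. Each atom couples to the light through
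\begin{equation}
i\sqrt{\beta\gamma}\,\big[\,|e\rangle\big(\langle0|\hat a-\langle1|\hat b\big)-{\rm h.c.}\big],
\label{eq:coupling}
\end{equation}
where the relative sign is a phase convention. This is the usual Markovian cascaded model \cite{Gardiner}, without ground-state decoherence. We write $D=2\beta N$, which is the optical depth for $\beta\ll1$.

We label a control photon by $0$ and a probe photon by $1$, and call this label the polarization. By Eq.~(\ref{eq:coupling}), an atom absorbs a photon only if the two are in the singlet state $(|01\rangle-|10\rangle)/\sqrt2$. Let us list all particles by position, starting downstream. Before the interaction, the list consists of atoms $N,\dots,1$ followed by photons $1,\dots,n$, which arrive at the times ${\bf t}=(t_1<\dots<t_n)$. A state is then a square-integrable function $\psi({\bf t})$ with values in a chain of $L=N+n$ two-level sites. Different photon numbers are combined in a direct sum. After the interaction, the list consists of photons $1,\dots,n$ followed by atoms $N,\dots,1$.

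The ideal delay is the unitary map that leaves the function $\psi$ unchanged. It preserves all arrival times, gives photon $j+N$ the polarization of photon $j$, and leaves the last $N$ labels in the atoms. Let $K\psi$ be the true output amplitude with no photon lost. We define
\begin{equation}
F=|\langle\psi|K\psi\rangle|^2,\qquad
d(\psi)^2=2\|\psi\|^2-2\,{\rm Re}\langle\psi|K\psi\rangle .
\end{equation}
For normalized $\psi$, $F$ is the probability that no photon is lost and the output is the ideal state, and $1-F\le d(\psi)^2$. Since $K$ is a contraction, $d$ is a seminorm and $d(\psi)\le2\|\psi\|$. Below, $|\cdot|$ is the norm at fixed times, while $\|\cdot\|$ includes the integration over times.

Let $A_k$ contract sites $k$ and $k+1$ with the singlet, keeping the other sites in order. We set $A_k=0$ unless $1\le k<L$. Then $P_k=A_k^\dag A_k$ is the singlet projector, and $S_k=1-2P_k$ swaps the two sites. Direct evaluation within the chain gives $A_kA_k^\dag=1$ and $A_kA_{k+1}^\dag=-1/2$. The number of singlets between neighbors,
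\begin{equation}
H=\sum_kP_k ,
\end{equation}
is the energy of a Heisenberg ferromagnet. It is small if the polarization varies slowly along the list. We square $H$, as is done in the study of spin chains \cite{Knabe}. With $J_k=A_{k+1}-A_k$, the two relations above give
\begin{equation}
|H\psi|^2=\frac12\sum_{k\in\mathbb Z}|J_k\psi|^2+\sum_{|k-l|\ge2}|P_kP_l\psi|^2 .
\label{eq:square}
\end{equation}

The light meets the atoms one after another, so we can follow one atom at a time. Atom $i$ and photon $j$ meet on sites $o+j$ and $o+j+1$, where $o=N-i$. Let $\varphi_j({\bf t})$ be the amplitude with this atom in a ground state after $j$ photons have passed it. Let $v(t;{\bf t}')/\sqrt{2\beta\gamma}$ be the amplitude with the atom excited at time $t$ and the remaining photons at the times ${\bf t}'$. Inserting $t$ into ${\bf t}'$ gives an ordered list ${\bf t}$, in which $t$ has some rank $j$. The correspondence $(t,{\bf t}')\leftrightarrow({\bf t},j)$ preserves the measure, and we use it throughout. The Schr\"odinger equation without loss events reads
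\begin{gather}
\partial_tv=-\gamma v+2\beta\gamma u,\qquad u(t;{\bf t}')=A_{o+j}\varphi_{j-1}({\bf t}),\nonumber\\
\varphi_j({\bf t})=\varphi_{j-1}({\bf t})-A_{o+j}^\dag\,y(t;{\bf t}'),\qquad y=2u-v ,
\label{eq:motion}
\end{gather}
with $v(-\infty)=0$. The term $2u$ in $y$ is the swap $S_{o+j}$, which records that the photon has overtaken the atom, and the term $v$ is the re-emission. These equations are solved successively for $j=1,\dots,n$. The first atom starts from $\varphi_0=\psi$, each later atom starts from the final amplitude of its predecessor, and the last one produces $K\psi$. From Eq.~(\ref{eq:motion}),
\begin{equation}
y=\frac1\beta\Big(qv+\frac{\partial_tv}\gamma\Big),\qquad
2\,{\rm Re}\langle u,y\rangle-|y|^2={\rm Re}\langle v,y\rangle
=\frac q\beta|v|^2+\frac{\partial_t|v|^2}{2\beta\gamma}.
\label{eq:balance}
\end{equation}
Atom $i$ therefore lowers the squared norm by $(q/\beta)\|v_i\|^2$, and
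\begin{equation}
d(\psi)^2=\|K\psi-\psi\|^2+\frac q\beta\sum_i\|v_i\|^2 .
\label{eq:d}
\end{equation}

We first bound the error for an arbitrary state. The error is driven by the singlet amplitudes of the {\it incident} state,
\begin{equation}
g_i(t;{\bf t}')=A_{N-i+j}\psi({\bf t}),\qquad \|g_i\|^2\le\langle\psi|H|\psi\rangle .
\end{equation}
The following energy argument is a continuous-time relative of the analysis of successive projections \cite{Xu}.

\medskip\noindent{\bf Lemma 1.} {\it Let $\psi$ contain at most $n$ photons, and let $g_i=x_i+\rho_i$ with $x_i$, $\partial_tx_i$ and $\rho_i$ square integrable. Then}
\begin{equation}
d(\psi)\le\frac2{\sqrt{\beta q}}\Big(\sum_i\|qx_i-\partial_tx_i/\gamma\|^2\Big)^{1/2}+2\sqrt n\sum_i\|\rho_i\| .
\label{eq:lemma1}
\end{equation}

\noindent{\it Proof.} The deviation $\xi_j=\varphi_j-\psi$ starts from zero and obeys Eq.~(\ref{eq:motion}) with $u=A_{o+j}\xi_{j-1}+g_i$. Regard $g=(g_1,\dots,g_N)$ as an arbitrary drive. Let $O(g)$ be the collection of the final $\xi$ and all $\sqrt{q/\beta}\,v_i$. It is linear in $g$, and for the true drive its norm is $d(\psi)$ by Eq.~(\ref{eq:d}). At each step, $\|\xi\|^2$ changes by the integral of $|y|^2-2\,{\rm Re}\langle u-g_i,y\rangle$ over the points of rank $j$. Summing over the steps and using Eq.~(\ref{eq:balance}), we obtain
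\begin{equation}
\|O(g)\|^2=2\,{\rm Re}\sum_i\langle g_i,y_i\rangle .
\label{eq:identity}
\end{equation}
For the drive $x$, integration by parts turns the right side into $(2/\beta)\,{\rm Re}\sum_i\langle qx_i-\partial_tx_i/\gamma,v_i\rangle$. The Cauchy--Schwarz inequality and $(q/\beta)\sum_i\|v_i\|^2\le\|O(x)\|^2$ bound $\|O(x)\|$ by the first term of Eq.~(\ref{eq:lemma1}).

Next, take a drive $g$ supported on one atom and one rank $j$. Nothing happens before this step. During the step $u=g$, and $v$ starts from zero, so Eq.~(\ref{eq:balance}) gives $\|y\|\le2\|g\|$ on the points of rank $j$. Equation (\ref{eq:identity}) then gives $\|O(g)\|\le2\|g\|$. We split each $\rho_i$ into its $n$ ranks. The norms of the pieces add up to at most $\sqrt n\|\rho_i\|$, which gives the second term. $\square$

\medskip
The function $g_i$ jumps whenever $t$ crosses the arrival time of another photon, and there may be very many crossings within an atomic lifetime. To control them, fix an integer $p\ge1$ and a reference flux $\Phi>0$. We define
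\begin{equation}
\Lambda({\bf t})=\max\Big\{\Phi,\ \max_k\frac p{t_{k+p}-t_k}\Big\},\qquad
G=\sum_j\|\partial_{t_j}\psi\|^2,\qquad R^2=\|\Lambda\psi\|^2+pG .
\end{equation}
Here $\Lambda$ is the peak photon flux, and $G$ measures the bandwidth. Let $\Pi$ be the spectral projector of $H$ onto $[0,h]$, and put $E=\langle\psi|H|\psi\rangle$ and $E_h=\langle\psi|H\Pi|\psi\rangle\le E$.

\medskip\noindent{\bf Theorem 1.} {\it Let $\psi$ be any state of the atoms and at most $n$ photons, with $\|\psi\|\le1$ and $R<\infty$. For $\delta>0$ and $h=\beta/(\delta^2N)$,
\begin{equation}
d(\psi)\le2\sqrt{\frac N\beta}\Big(\sqrt{qE_h}+\delta\sqrt E\Big)
+\frac2{\delta\gamma}\sqrt{\frac G{qN}}
+\frac{8R}{\delta^2\Phi}\sqrt{\kappa(\kappa+\lambda)} ,
\label{eq:theorem1}
\end{equation}
where $\kappa=(\Phi/\gamma)\sqrt{\beta/(qN)}$ and $\lambda=p\,(\beta\sqrt n+\sqrt{\beta/N})$.}

\medskip\noindent{\it Proof.} We have $d((1-\Pi)\psi)\le2\sqrt{E/h}$, which is the term containing $\delta\sqrt E$. The projector $\Pi$ commutes with $\Lambda$ and with the time derivatives. It therefore suffices to bound the rest with $\psi$ replaced by $\Pi\psi$, and we make this replacement.

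Fix ${\bf t}'$ and $0<\theta\le1$, and put $s_0=p/\Lambda({\bf t}')$ and $s=\theta s_0$. An open interval of length $s_0$ contains at most $p$ points of ${\bf t}'$. Write $j(t)$ for the rank of $t$. Write $\psi(t)$ for $\psi({\bf t})$, which is a continuous function of $t$ with a square-integrable derivative. We choose
\begin{equation}
x_i=\bar A_i(t)\psi(t),\qquad \bar A_i(t)=\frac1s\int_{t-s}^tA_{o+j(t'')}\,dt'',\qquad \rho_i=g_i-x_i .
\end{equation}
The operator $A_{o+j(t)}$ jumps by $J_{o+k}$ at $t'_k$. With $Y_k(t)=J_{o+k}\psi(t)$, both $|\rho_i|^2$ and $s^2|(\partial_t\bar A_i)\psi|^2$ are thus at most
\begin{equation}
Z(t;{\bf t}')=p\sum_{k:\ t-s<t'_k<t}|Y_k(t)|^2 .
\end{equation}
On the interval $I_k=(t'_k,t'_k+s_0)$ we use the elementary estimate
\begin{equation}
\sup_{I_k}|Y_k|^2\le\frac2{s_0}\int_{I_k}\big(|Y_k|^2+s_0^2|\partial_tY_k|^2\big)dt .
\end{equation}
A point of rank $j$ lies in $I_k$ only if $j-p\le k<j$. Also $\Lambda({\bf t}')\le\Lambda({\bf t})$ and $\Lambda({\bf t}')s_0=p$. Hence
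\begin{align}
\int\Lambda({\bf t}')^2Z\,dt\,d{\bf t}'
&\le2p\theta\sum_j\sum_{l=1}^p\Big(\|\Lambda J_{o+j-l}\psi\|^2+p^2\|J_{o+j-l}\partial_{t_j}\psi\|^2\Big)\nonumber\\
&\le4\theta p^2h^2R^2 ,
\end{align}
where the last step uses Eq.~(\ref{eq:square}) and $\|H\Pi\|\le h$. It follows that
\begin{equation}
\|\rho_i\|\le2\sqrt\theta\,phR/\Phi,\qquad
\|(\partial_t\bar A_i)\psi\|\le2hR/\sqrt\theta .
\end{equation}
Furthermore, $\bar A_i$ is a convex combination of the operators $A_{N-i+j-l}$, with weights that do not depend on $i$. For given $j$ and $l$, different atoms use different bonds. Therefore
\begin{equation}
\sum_i\|\bar A_i\partial_t\psi\|^2\le\sum_j\langle\partial_{t_j}\psi|H|\partial_{t_j}\psi\rangle\le hG .
\end{equation}
We insert these estimates and $\sum_i\|g_i\|^2\le NE_h$ into Lemma 1. The result is Eq.~(\ref{eq:theorem1}) with its last term replaced by
\begin{equation}
\frac{4R}{\delta^2\Phi}\Big(\sqrt\theta\,\lambda+\frac\kappa{\sqrt\theta}\Big).
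\end{equation}
The choice $\theta=\min(1,\kappa/\lambda)$ completes the proof. $\square$

\medskip
Letting $\gamma\to\infty$ at fixed $\beta$, and then $\delta\to0$, leaves the simple inequality
\begin{equation}
1-F\le\frac{4(1-\beta)N}\beta\,\langle H\rangle .
\end{equation}
It makes no reference to how many of the photons belong to the probe.

We next turn to a squeezed vacuum accompanied by a coherent control light. Here $E$ overestimates the error, because it is sensitive to the random spacing of neighboring photons. We therefore compare photons that are $w$ counts apart. Let $P_{k,k+w}$ be the singlet projector of sites $k$ and $k+w$, and let $H_w=w^{-2}\sum_kP_{k,k+w}$, so that $H_1=H$.

\medskip\noindent{\bf Lemma 2.} {\it For $\|\psi\|\le1$ and every integer $w\ge1$, $\ E_h\le\langle\psi|H_w|\psi\rangle+6wh\sqrt E$.}

\medskip\noindent{\it Proof.} Put $z_k=A_k\Pi\psi$ and $e_k=A_k\psi$. Then $E_h=\sum_k\langle z_k,e_k\rangle=\sum_k\|z_k\|^2$, and $\sum_k\|z_{k+1}-z_k\|^2\le2h^2$ by Eq.~(\ref{eq:square}). We make three changes in the sum $\sum_k\langle z_k,e_k\rangle$, each at a cost of at most $wh\sqrt E$.

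First, we replace $e_k$ by $\bar e_k=w^{-1}\sum_{l=0}^{w-1}e_{k+l}$. The cost is bounded by moving the average onto $z$. Second, we drop the terms with $k>L-w$. Since $z_L=0$, we have $\|z_k\|^2\le2(L-k)h^2$, and these terms have $\sum\|z_k\|^2\le w^2h^2$. Third, we replace $\bar e_k$ by $C_k\psi/w$, where $C_k=A_kS_{k+1}\cdots S_{k+w-1}$ contracts sites $k$ and $k+w$ with the singlet. Repeated use of $A_kS_{k+1}=A_k+A_{k+1}$ gives
\begin{equation}
C_k=\sum_{l=0}^{w-1}A_{k+l}-2\sum_{l'=2}^{w-1}\sum_{l=0}^{l'-2}A_{k+l}P_{k+l'}S_{k+l'+1}\cdots S_{k+w-1}.
\end{equation}
In each term of the double sum, the projector can be moved onto $z_k$, and the swaps do not touch the sites of $A_{k+l}$. The scalar product of that term, applied to $\psi$, with $z_k$ is thus at most $\|P_kP_{k+l'}\Pi\psi\|\,\|e_{k+l}\|$. By Eq.~(\ref{eq:square}), its sum over $k$ is at most $h\sqrt E$. There are fewer than $w^2/2$ pairs $(l,l')$, which gives the stated cost.

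We arrive at $E_h\le(E_h\langle H_w\rangle)^{1/2}+3wh\sqrt E$. Bounding the geometric mean by the arithmetic mean proves the lemma. $\square$

\medskip
From now on, all atoms start in $|0\rangle$. The probe light is confined to $0\le t\le T$, and the control light is in a coherent state whose amplitude $\alpha(t)$ equals $\sqrt\Phi$ on this interval. We write $\Psi$ for the state of the light and put
\begin{equation}
\tau=N/\Phi,\qquad n_0=\Phi T,\qquad W=\int\|\partial_t\hat a(t)\Psi\|^2dt .
\end{equation}
These are the group delay, the number of control photons during the probe pulse, and the quantity $W$ of Eq.~(\ref{eq:eps}). For a squeezed vacuum with squeezing parameter $r$ in a temporal mode $f$, we have $W=\sinh^2r\int|f'|^2dt$.

\medskip\noindent{\bf Lemma 3.} {\it For every state of the probe light, $\ \langle H_w\rangle\le(1+1/w)\,W/(2\Phi^2)$.}

\medskip\noindent{\it Proof.} All sites other than the photons in $[0,T]$ are in the state $0$. Extending the list by further zeros only adds nonnegative terms. We may therefore compute with a control light of flux $\Phi$ at all times. Let $Q_{tt'}$ project onto states with exactly $w-1$ photons in $(t,t')$. Removing a singlet at the times $t$ and $t'$ acts on $\Psi$ as $\sqrt{\Phi/2}\,[\hat a(t')-\hat a(t)]$. By the Cauchy--Schwarz inequality,
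\begin{align}
w^2\langle H_w\rangle
&\le\frac\Phi2\iint_{t<t'}\big\|Q_{tt'}[\hat a(t')-\hat a(t)]\Psi\big\|^2dt\,dt'\nonumber\\
&\le\frac\Phi2\int dx\iint_{t<x<t'}(t'-t)\,\|Q_{tt'}\partial_x\hat a(x)\Psi\|^2dt\,dt' .
\label{eq:pairs}
\end{align}
In the state $\partial_x\hat a(x)\Psi$, the control photons form a Poisson process that is independent of the probe photons. We condition on the arrival times of the latter. Then $\Phi\,dt$ times the probability of exactly $l$ photons in $(t,x)$ is the probability that the $(l+1)$th photon before $x$ is a control photon in $dt$. This measure has total mass at most one. Its first moment of $x-t$ is at most $(l+1)/\Phi$, the mean distance to the $(l+1)$th control photon.

The same holds, independently, for the remaining $w-1-l$ photons in $(x,t')$, with the first moment at most $(w-l)/\Phi$. Summing over $l=0,\dots,w-1$ bounds the inner double integral in Eq.~(\ref{eq:pairs}) by $w(w+1)\Phi^{-3}\|\partial_x\hat a(x)\Psi\|^2$. Integration over $x$ proves the lemma. $\square$

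\medskip
We now fix the pulse shapes. The control amplitude is $\alpha(t)=\sqrt\Phi\,\alpha_1(t/T)$, with $|\alpha_1|\le1$ and $\alpha_1=1$ on $[0,1]$. The probe occupies $M$ orthonormal modes $T^{-1/2}f_\mu(t/T)$, with each $f_\mu$ supported in $[0,1]$. The functions $\alpha_1$ and $f_\mu$ and their derivatives are square integrable on the whole line. The probe may be in any pure state of these modes, such as a single-mode squeezed vacuum or a two-mode squeezed vacuum of a pair of sidebands. Its mean photon number is denoted by $\bar m$.

\medskip\noindent{\bf Theorem 2.} {\it Consider any sequence of media and pulses of these shapes in which $\beta\le1/2$, $n_0\to\infty$, and both $\bar m/n_0$ and $\varepsilon=W/\Delta^2$ are bounded. Suppose that the window is narrow, in the sense that
\begin{equation}
\frac\Delta\gamma\,(1+\beta\sqrt{n_0})\ln n_0\to0,\qquad \gamma^2\tau T\to\infty .
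\label{eq:conditions}
\end{equation}
Then}
\begin{equation}
1-F\le\varepsilon+o(1).
\label{eq:theorem2}
\end{equation}

\noindent{\it Proof.} Fix $\delta>0$, an integer $w\ge1$ and $C\ge1$. The mean total photon number is $\bar n=n_0\|\alpha_1\|^2+\bar m=O(n_0)$. Discarding the components with more than $n=\lceil C\bar n\rceil$ photons changes $d$ by at most $2/\sqrt C$. It does not increase $E$, $\langle H_w\rangle$ or $G$. We apply Theorem 1 to the remaining state.

We begin with $R$. If the probe has at most $n$ photons, the joint densities of arrival times are bounded by products of the function
\begin{equation}
\iota(t)=|\alpha(t)|^2+\frac nT\sum_\mu|f_\mu(t/T)|^2 .
\end{equation}
Its integral is at most $(M+1)n$, and its supremum $I$ is $O(\Phi)$. For $x\ge\Phi$, the event $\Lambda>x$ requires $p+1$ photons within a time $p/x$. Counting such groups bounds its probability by $(M+1)n\,(pI/x)^p/p!$. With $p=\max\{4,\lceil\ln((M+1)n)\rceil\}$, this is at most $(e^2I/x)^p$. Integration of this tail gives $\|\Lambda\psi\|^2\le2e^4I^2$. Moreover,
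\begin{equation}
G\le\frac\Phi T\|\alpha_1'\|^2+W,\qquad W\le\frac{\bar m}{T^2}\sum_\mu\|f_\mu'\|^2 .
\label{eq:G}
\end{equation}
Thus $G/\Phi^2=O(1/n_0)$ and $R=O(\Phi)$.

Since $\kappa=\sqrt{2/q}\,\Delta/\gamma$ and $\lambda=O((1+\beta\sqrt{n_0})\ln n_0)$, the last term of Eq.~(\ref{eq:theorem1}) tends to zero. So does the middle term, because
\begin{equation}
\frac G{\gamma^2N}\le\frac{\|\alpha_1'\|^2}{\gamma^2\tau T}+\frac{\varepsilon\Delta^2}{\gamma^2}\to0 .
\end{equation}
For the first term, note that $\varepsilon=2NW/(\beta\Phi^2)$. Lemma 3 with $w=1$ gives $NE/\beta\le\varepsilon/2$, and together with Eq.~(\ref{eq:G}) it gives $E\to0$. Lemmas 2 and 3 give
\begin{equation}
\frac{4N}\beta E_h\le\Big(1+\frac1w\Big)\varepsilon+\frac{24w\sqrt E}{\delta^2}.
\end{equation}
Altogether, $d\le\sqrt{(1+1/w)\varepsilon}+\delta\sqrt{2\varepsilon}+2/\sqrt C+o(1)$. Since $w$, $\delta$ and $C$ are arbitrary, Eq.~(\ref{eq:theorem2}) follows. $\square$

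\medskip
The conditions of Theorem 2 admit a squeezed vacuum as bright as the control light. Take one mode with $\sinh^2r=n_0$, keep $D$ and $\varepsilon$ fixed, and let $\beta\to0$. Then $n_0=4N^2\|f_1'\|^2/(D\varepsilon)$, so that $\beta\sqrt{n_0}$ is constant. Equation (\ref{eq:conditions}) reduces to $(\Delta/\gamma)\ln N\to0$. The ratio $\Phi/\gamma=(2N/\sqrt D)(\Delta/\gamma)$ may still diverge, so the photons need not arrive one at a time.

Storage is covered as well. The proof involves the shape of the control pulse only through $\|\alpha_1\|$ and $\|\alpha_1'\|$, so $\alpha_1$ may contain a dark interval of any length after the probe pulse. During this interval the ideal map holds the last $N$ polarizations in the atoms, and the next $N$ control photons carry them out.

The result can be read directly in a time-domain homodyne record. Suppose that the two lights are orthogonal polarizations of one carrier, and use the control light as the local oscillator. For a real mode $f$, the signal is
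\begin{equation}
X=\int f\,(\hat a^\dag\hat b+\hat b^\dag\hat a)\,dt=\sum_jf(t_j)\,\sigma_j ,
\end{equation}
where $\sigma_j=\pm1$ tells which of two ideal detectors registers photon $j$. For the incident squeezed vacuum, the variance of $X$ is $\Phi e^{-2r}+\sinh^2r\int f^4dt$, compared with $\Phi$ for the vacuum. Behind the medium, form $X'=\sum_jf(t_j)\sigma_{j+N}$, reading any label that remains in the medium from the atom that holds it. The ideal map turns $X$ into $X'$. The distribution of $X'$ therefore differs from that of the incident $X$ by at most $\sqrt{1-F}$ in total variation. The delay is compensated by counting $N$ photons, whatever the intensity of the probe.

Finally, we return to the beam splitter model and show that the coefficient of $\varepsilon$ in Theorem 2 cannot be lowered. Let the probe contain one photon with the normalized spectrum $|\tilde f(\nu)|^2$. Displace the control field to the vacuum, so that the atoms see the classical Rabi frequency $\sqrt{\beta\gamma\Phi}$. Until a photon is emitted out of the beam or into the displaced control field, the system holds one excitation and obeys the linear EIT equations exactly. If the control light stays on, these equations give the transmittance
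\begin{equation}
{\cal T}(\nu)=\Big|1-\frac\beta{1-i\nu/\gamma+i\beta\Phi/\nu}\Big|^{2N}.
\end{equation}
The two kinds of emission have rates in the ratio $2q:\beta$. The probability of losing a photon, and hence $1-F$, is therefore at least
\begin{equation}
\frac{2q}{2q+\beta}\int[1-{\cal T}(\nu)]\,|\tilde f(\nu)|^2d\nu .
\label{eq:lower}
\end{equation}
Let $\beta\to0$ and $\Delta/\gamma\to0$ at fixed $D$, $T$ and $\tau$, in accordance with Eq.~(\ref{eq:conditions}). Then ${\cal T}(\nu)\to\exp[-\nu^2/(\Delta^2+\nu^2/D)]$. A control pulse that is flat only until the time $cT$ causes the same loss up to that time, so it reproduces the limit of Eq.~(\ref{eq:lower}) with an error that vanishes as $c\to\infty$. By dominated convergence, this limit divided by $\varepsilon$ tends to one as $T/\tau\to\infty$. No coefficient smaller than one can therefore hold for all the states and pulses of Theorem 2.

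\section{Conclusion}
We have shown that an EIT medium of $N$ atoms acts on quantized probe and control lights as an $N$-photon shift register, and we have bounded its error for arbitrary many-photon states. In a narrow window, a squeezed vacuum is delayed or stored with an infidelity that is asymptotically at most the loss $\varepsilon$ of the beam splitter model. This remains true when the squeezed vacuum is as bright as the control light.

The result is theoretical. It assumes equal couplings, a common transverse mode, a fixed atom number and no ground-state decoherence. The experiment of \cite{Arikawa}, which used beams of different size, lies outside these assumptions, which are better suited to atoms coupled to a waveguide. The remainder terms in Theorem 1 have not been optimized, and the case of unequal couplings remains open.

\end{document}
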